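\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mat}{\mathbb M}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}


\begin{document}

\title[Second duals and enveloping algebras]{Second duals and enveloping
von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a von Neumann algebra $M$ is isometric to the second dual of a
Banach space $E$. Must $M$ be the second dual of a $C^*$-algebra? The answer is
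known to be yes if $M$ is $\sigma$-finite, or if $M$ is commutative and $E$ is
separable. We prove that in general it is no, already for a direct sum of
algebras of types $\mathrm I_1$ and $\mathrm I_2$. In fact, every finite von
Neumann algebra is the finite part of a second dual. Using property (T), we also
construct a separable Banach space whose second dual is a von Neumann algebra
that is not isometric to the second dual of any separable $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
By a theorem of Sakai \cite{Sa}, a $C^*$-algebra is a von Neumann algebra exactly
when it is isometric to a dual Banach space. The second dual $B^{**}$ of a
$C^*$-algebra $B$ is its enveloping von Neumann algebra, and one would like to
recognize these algebras by the corresponding Banach space property. Let us call
a von Neumann algebra a \emph{second dual} if it is linearly isometric to $E^{**}$
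for some Banach space $E$, and \emph{enveloping} if it is linearly isometric to
$B^{**}$ for some $C^*$-algebra $B$. The question is then the following.
$$\text{Is every von Neumann algebra that is a second dual enveloping?}\eqno(*)$$

For commutative algebras, $(*)$ asks whether every dual $L^1$-space is isometric
to the space of Radon measures on a locally compact space. This problem goes
back to the work of Lacey \cite{La}, and is raised by Dales, Lau and Strauss
\cite{DLS} and in the monograph \cite{DDLS}. It has a positive answer for
separable $E$: if $E^{**}$ is a commutative von Neumann algebra, then it is
$\C^n$, $\ell^\infty$ or $C[0,1]^{**}$, and hence the second dual of a separable
$C^*$-algebra (see \cite{La} and \cite[Chapter~6]{DDLS}). In the noncommutative
setting, Chu \cite{Chu} proved that a $\sigma$-finite von Neumann algebra is a
second dual if and only if it is atomic. An atomic algebra is the second dual of
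a $c_0$-sum of algebras of compact operators, so $(*)$ has a positive answer in
this case too. We know of no earlier answer to $(*)$ in general.

We show that the answer is negative, and that the separable theorem does not
extend to noncommutative algebras either. The reason is that the characters and
traces of a $C^*$-algebra form compact sets, and this leaves a mark on the finite
part of its second dual. A Banach space can avoid the constraint, because the
summands that compactness would produce can be enlarged without disturbing the
others. The commutative case of $(*)$ is not settled here.

Section~\ref{main} contains the answer to $(*)$. The first counterexample
(Theorem~\ref{two}) is a direct sum of algebras of types $\mathrm I_1$ and
$\mathrm I_2$, and is the second dual of an operator system. We then prove that
every von Neumann algebra is a summand of a second dual whose complementary
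summand is as infinite as we please (Theorem~\ref{any}). Thus the finite part of
a second dual can be arbitrary (Corollary~\ref{finite}). Section~\ref{separable}
treats separable spaces, where a different obstruction is needed. We obtain it
from property (T) and Baire category, and construct a separable $E$ such that
$E^{**}$ is a von Neumann algebra that is not the second dual of a separable
$C^*$-algebra (Theorem~\ref{sep}). All these theorems are proved in ZFC.

\subsection{Notation and Facts}
Scalars are complex. Our general references for operator algebras are
\cite{Di,Ta}. We write $\Mat_n$ for the $n\times n$ matrices and $\tr$ for their
normalized trace. A \emph{summand} of a von Neumann algebra $M$ is an algebra
$zM$ with $z$ a central projection. The \emph{finite part} of $M$ is its largest
finite summand.

By Kadison's theorems \cite[Theorems~7 and~10]{Ka}, if two von Neumann algebras
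$M$ and $N$ are linearly isometric, then there is a central projection $z\in M$
such that
\begin{equation}\label{kad}
N\cong zM\oplus\big((1-z)M\big)^{\op}.
\end{equation}
Here and below, $\cong$ denotes $*$-isomorphism.

Let $B$ be a $C^*$-algebra. For a tracial state $\tau$ with GNS representation
$\pi_\tau$, the algebra $\pi_\tau(B)''$ is a finite summand of $B^{**}$. The
summands of $B^{**}$ that are finite factors are exactly those given by the
extreme tracial states. If $B$ is separable and unital, then each
$\pi_\tau(B)''$ is a direct integral of factors $\pi_{\tau_y}(B)''$, where the
$\tau_y$ are extreme tracial states (\cite[Sections~6.8 and~8.8]{Di}). A
projection $q\in B^{**}$ is \emph{closed} if $1-q$ is the supremum of the range
projections of some family of positive elements of $B$.

The following standard observation is the obstruction used in
Section~\ref{main}.

\begin{lemma}\label{obstruction}
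Let $M$ be an enveloping von Neumann algebra.
\begin{enumerate}
\item If $M$ has a nonzero commutative summand, then it has a one-dimensional
summand.
\item If $M$ has a nonzero finite summand, then it has a summand that is a finite
factor.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kad}, we may assume that $M=B^{**}$. In case (1), $B$ has a nonzero
commutative quotient. Hence it has a character, which gives a summand $\C$ of
$B^{**}$. In case (2), $M$ has a normal tracial state, so $B$ has a tracial state.
The positive tracial functionals on $B$ of norm at most one form a weak$^*$
compact convex set. This set has a nonzero extreme point, which is an extreme
tracial state.
\end{proof}

\section{Main Results}\label{main}

Let $I=[0,1]$, and let $M_c(I)$ be the space of nonatomic complex Borel measures
on $I$. Splitting each measure into its atomic and nonatomic parts gives
$$C(I)^{**}=\ell^\infty(I)\oplus M_c(I)^*.$$
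The minimal projections of $C(I)^{**}$ correspond to point masses. Therefore
$M_c(I)^*$ is a nonzero commutative von Neumann algebra without minimal
projections. The next construction is a matrix version of the ``porcupine''
function spaces of Bishop and de Leeuw \cite{BL}; see also Stacey \cite{St}.

\begin{theorem}\label{two}
The von Neumann algebra
$$M=\ell^\infty(I,\Mat_2)\oplus M_c(I)^*$$
is unitally completely isometric to the second dual of an operator system, but it
is not enveloping.
\end{theorem}

\begin{proof}
The algebra $M$ has a nonzero commutative summand and no one-dimensional summand.
By Lemma~\ref{obstruction}, it is not enveloping.

Consider the unital $C^*$-algebra
$$A=\big\{(x,f)\in\ell^\infty(I,\Mat_2)\oplus C(I):
\big(x_t-f(t)1\big)_{t\in I}\in c_0(I,\Mat_2)\big\}.$$
It contains $c_0(I,\Mat_2)$ as an ideal, with quotient $C(I)$. Hence
$$A^{**}=\ell^\infty(I,\Mat_2)\oplus C(I)^{**}
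=\ell^\infty(I,\Mat_2)\oplus\ell^\infty(I)\oplus M_c(I)^*,$$
with $A$ embedded in the obvious way. Define
$$\Delta:A\to c_0(I),\qquad \Delta(x,f)=\big(f(t)-\tr x_t\big)_{t\in I}.$$
This map is bounded, and it is onto, as one sees by taking $f=0$. Its kernel $E$
is a closed self-adjoint subspace of $A$ containing the unit, so $E$ is an operator
system.

Since $\Delta$ is onto, $E^{**}=E^{\perp\perp}=\ker\Delta^{**}$. The normal
extension of $(x,f)\mapsto f(t)-\tr x_t$ to $A^{**}$ is
$(x,w,y)\mapsto w_t-\tr x_t$. Consequently,
$$E^{**}=\big\{\big(x,(\tr x_t)_{t\in I},y\big):
x\in\ell^\infty(I,\Mat_2),\ y\in M_c(I)^*\big\}.$$
The map $x\mapsto(\tr x_t)_t$ is unital and completely contractive. Deleting the
middle coordinate is therefore a unital complete isometry of $E^{**}$ onto $M$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The centre of $M$ is $C(I)^{**}$, which is enveloping. So the failure in
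Theorem~\ref{two} cannot be seen in the centre.
\item If $\Mat_2$ is replaced with $\C^2$, the same construction gives a second
dual isomorphic to $C(I)^{**}$. The commutative case of $(*)$ thus needs another
idea.
\end{enumerate}
\end{remark}

\begin{problem}[\cite{DDLS,DLS}]
Is every commutative von Neumann algebra that is a second dual enveloping?
\end{problem}

In Theorem~\ref{two} we enlarged the one-dimensional summands of $C(I)^{**}$ and
left the rest alone. The next lemma does this for any part of an enveloping
algebra that can be reached by closed projections. Its proof uses the familiar
fact that the corner of $B^{**}$ by a closed projection is a second dual; see
Brown \cite{Br} and Kirchberg \cite{Ki}.

\begin{lemma}\label{enlarge}
Let $A$ be a $C^*$-algebra, let $(q_\lambda)_{\lambda\in\Lambda}$ be closed
projections in $A^{**}$, and let $z$ be the supremum of their central supports.
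For each infinite cardinal $\kappa$ there are a Banach space $E$ and a von Neumann
algebra $P$ with the following properties.
\begin{enumerate}
\item $E^{**}$ is isometric to $(1-z)A^{**}\oplus P$.
\item Every nonzero summand of $P$ contains $\kappa$ mutually orthogonal
equivalent nonzero projections. In particular, the finite part of $P$ is zero.
\item If $A$ is separable and $\Lambda$ and $\kappa$ are countable, then $E$ is
separable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\{0\}\sqcup(\Lambda\times\kappa)$ and $H=\ell^2(J)$, with matrix units
$e_{ij}$. Put $B=A\otimes\mathcal K(H)$, so that $B^{**}=A^{**}\vt B(H)$. Set
$r_0=1$ and $r_{(\lambda,\alpha)}=q_\lambda$, and define
$$p=\sum_{j\in J}r_j\otimes e_{jj}\in B^{**}.$$
For each $j$, choose $\mathscr S_j\subset A_+$ whose range projections have
supremum $1-r_j$. Then the range projections of the elements of
$$\mathscr S=\{a\otimes e_{jj}:j\in J,\ a\in\mathscr S_j\}\subset B_+$$
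have supremum $1-p$. Consider the weak$^*$ closed subspace
$$V=\{\phi\in B^*:\phi(ab)=\phi(ba)=0\text{ for all }a\in\mathscr S,\ b\in B\}.$$
The weak$^*$ closed right and left ideals of $B^{**}$ generated by $\mathscr S$ are
$(1-p)B^{**}$ and $B^{**}(1-p)$. Hence $\phi\in V$ if and only if
$\phi(x)=\phi(pxp)$ for all $x\in B^{**}$. So restriction identifies $V$
isometrically with the predual of $pB^{**}p$. As $V$ is weak$^*$ closed, it is the
dual of $E=B/V_\perp$. Thus $E^{**}=pB^{**}p$, and (3) is clear.

We have $((1-z)\otimes1)p=(1-z)\otimes e_{00}$. This gives (1), with
$P=(z\otimes1)pB^{**}p$. A nonzero central projection of $P$ has the form
$(c\otimes1)p$, where $c$ is central in $A^{**}$ and $0\neq c\leq z$. By the
definition of $z$, there is $\lambda$ with $cq_\lambda\neq0$. The elements
$cq_\lambda\otimes e_{ij}$, for $i,j\in\{\lambda\}\times\kappa$, form a system of
matrix units in $(c\otimes1)P$. This proves (2).
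\end{proof}

\begin{theorem}\label{any}
Let $N$ be a von Neumann algebra and let $\kappa$ be an infinite cardinal. There
is a von Neumann algebra $P$ such that $N\oplus P$ is a second dual, and every
nonzero summand of $P$ contains $\kappa$ mutually orthogonal equivalent nonzero
projections.
\end{theorem}

\begin{proof}
Regard $N$ as a $C^*$-algebra. There is a central projection $z_s\in N^{**}$ such
that $(1-z_s)N^{**}\cong N$, and a state $\phi$ of $N$ is normal when
$\phi(z_s)=0$ and singular when $\phi(z_s)=1$ (\cite[Section~III.2]{Ta}).

Let $\phi$ be a singular state. By \cite[Theorem~III.3.8]{Ta}, every nonzero
projection of $N$ dominates a nonzero projection on which $\phi$ vanishes. A
maximality argument gives orthogonal projections $f_i\in N$, with $\phi(f_i)=0$,
whose sum in $N$ is $1$. Now take the sum in $N^{**}$, and put
$$q_\phi=1-\sum_i f_i.$$
This is a closed projection, and $\phi(q_\phi)=1$. Every normal state of $N$
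vanishes on $q_\phi$, so $q_\phi\leq z_s$.

Let $z$ be the supremum of the central supports of all the $q_\phi$. Then
$z\leq z_s$, and every singular state takes the value $1$ on $z$. Hence $z=z_s$,
and Lemma~\ref{enlarge} completes the proof.
\end{proof}

Combining this with Lemma~\ref{obstruction}, we obtain many more counterexamples
to $(*)$.

\begin{corollary}\label{finite}
Every finite von Neumann algebra $N$ is the finite part of a second dual $M$. If
$N$ is nonzero and its centre has no minimal projections, then $M$ is not
enveloping.
\end{corollary}

\begin{example}
Let $R$ be the hyperfinite $\mathrm{II}_1$ factor, and apply
Theorem~\ref{any} to $N=L^\infty[0,1]\vt R$ with $\kappa=\aleph_1$. The resulting
second dual is not enveloping, and it has no nonzero finite summand of type I. Its
largest $\sigma$-finite summand is $N$, which has no minimal projections. So Chu's
theorem does not pass to the $\sigma$-finite summands of a second dual.
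\end{example}

\section{Separability}\label{separable}

We now look for an obstruction that survives when $E$ is separable. We shall use a
compact family of finite factors whose members are rigid. If a separable
$C^*$-algebra generates a nonmeagre set of these factors, then, in a weak sense,
it must also account for some of their limits.

Let $\Gamma$ be the inverse image of $\mathrm{Sp}_4(\Z)$ in the universal covering
group of $\mathrm{Sp}_4(\mathbb R)$, and let $Z\subset\Gamma$ be the inverse image
of $\{\pm1\}$. Then $Z$ is an infinite central subgroup, and the countable group
$\Gamma$ has property (T) (\cite[Section~1.7]{BHV}). Fix a finite set
$S\subset\Gamma$ and $\varepsilon>0$ with the following property: a unitary
representation of $\Gamma$ has a nonzero invariant vector whenever it has a vector
$\xi$ with $\norm{g\xi-\xi}<\varepsilon\norm\xi$ for all $g\in S$.

The quotient $\Gamma/Z=\mathrm{PSp}_4(\Z)$ has no nontrivial amenable normal
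subgroup (\cite{BCH}). Hence $Z$ is the largest amenable normal subgroup of
$\Gamma$. Its dual group $T$ is compact and metrizable, and has no isolated
points.

Let $A=C^*_r(\Gamma)$, with canonical unitaries $u_g$. It contains
$C^*_r(Z)=C(T)$ as a central subalgebra, and there is a canonical conditional
expectation onto $C(T)$. Composing this with evaluation at $s\in T$ gives a
tracial state $\tau_s$ with
$$\tau_s(u_g)=s(g)\ \text{ for }g\in Z,\qquad
\tau_s(u_g)=0\ \text{ for }g\notin Z.$$
By a theorem of Breuillard, Kalantar, Kennedy and Ozawa
\cite[Theorem~4.1]{BKKO}, every tracial state of $A$ vanishes on $u_g$ for
$g\notin Z$. So the $\tau_s$ are exactly the extreme tracial states of $A$. Put
$$N_s=\pi_{\tau_s}(A)'',\qquad u_g^s=\pi_{\tau_s}(u_g).$$
Each $N_s$ is a finite factor with separable predual, and $u^s_h=s(h)1$ for
$h\in Z$. The anti-automorphism $u_g\mapsto u_{g^{-1}}$ of $A$ shows that
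$N_s^{\op}\cong N_{s^{-1}}$. Factors of this kind were studied by Nicoara, Popa
and Sasyk \cite{NPS}.

For a finite von Neumann algebra $Q$, let $\Sigma(Q)$ be the set of all $t\in T$
for which there are $n\in\N$, a nonzero projection $q\in\Mat_n(Q)$, and a
homomorphism $\pi$ from $\Gamma$ to the unitary group of $q\Mat_n(Q)q$ such that
$$\pi(h)=t(h)q\quad\text{for all }h\in Z.$$
Replacing $\pi(g)$ with $\pi(g)^*$ shows that $\Sigma(Q^{\op})=\Sigma(Q)^{-1}$.
Also, $\Sigma(\C)\subset\Sigma(Q)$ whenever $Q\neq0$.

The first lemma is an instance of the separability argument of Connes \cite{Co},
in the form used in \cite{NPS,Oz}.

\begin{lemma}\label{countable}
The set $\Sigma(N_s)$ is countable for every $s\in T$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $n\in\N$ and $c>0$ such that uncountably many $t$ have
witnesses $(q_t,\pi_t)$ in $\Mat_n(N_s)$ with $\norm{q_t}_2\geq c$. Choose
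$0<\delta<c$ with $2\delta<\varepsilon(c-\delta)$. Since $L^2=L^2(\Mat_n(N_s))$ is
separable, there are $t\neq t'$ among these with
$$\norm{q_t-q_{t'}}_2<\delta,\qquad
\norm{\pi_t(g)-\pi_{t'}(g)}_2<\delta\quad(g\in S).$$
The group $\Gamma$ acts unitarily on $q_tL^2q_{t'}$ by
$g\eta=\pi_t(g)\eta\pi_{t'}(g)^*$. Let $\xi=q_tq_{t'}$. Then
$\norm{\xi-q_t}_2<\delta$, and for $g\in S$,
$$\norm{g\xi-q_t}_2=\norm{\pi_t(g)\big(\pi_{t'}(g)-\pi_t(g)\big)^*}_2<\delta.$$
Thus $\norm{g\xi-\xi}_2<2\delta<\varepsilon\norm\xi_2$, and there is a nonzero
invariant vector. But $h\in Z$ acts as the scalar $t(h)\overline{t'(h)}$. This
forces $t=t'$, a contradiction.
\end{proof}

\begin{lemma}\label{category}
There are a countable dense set $D=D^{-1}\subset T$ and a dense $G_\delta$ set
$X\subset T$ such that $D\cap\Sigma(N_s)=\emptyset$ for all $s\in X$.
\end{lemma}

\begin{proof}
We first check that $\mathcal R=\{(s,t):t\in\Sigma(N_s)\}$ is an analytic subset
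of $T\times T$. For each $n$, fix a countable norm dense subset $A_n$ of the unit
ball of $\Mat_n(A)$, and give it the discrete topology. For $x\in\Mat_n(A)$, the
number $\norm x_s=(\tr\otimes\tau_s)(x^*x)^{1/2}$ depends continuously on $s$.

By Kaplansky's density theorem, $(s,t)\in\mathcal R$ if and only if for some $n$
there is $(x_{g,k})\in A_n^{\Gamma\times\N}$ with the following properties. Each
sequence $(x_{g,k})_k$ is $\norm\cdot_s$-Cauchy, $\lim_k\norm{x_{1,k}}_s>0$, and
for all $g,g'\in\Gamma$ and $h\in Z$ the sequences
$$x_{g,k}x_{g',k}-x_{gg',k},\qquad x_{g,k}^*-x_{g^{-1},k},\qquad
x_{h,k}-t(h)x_{1,k}$$
tend to zero in $\norm\cdot_s$. Indeed, the limits $\pi(g)=\lim_kx_{g,k}$ in the
unit ball of $\Mat_n(N_s)$ then form a witness, with $q=\pi(1)$, and every witness
arises in this way. These are Borel conditions on $(s,t,(x_{g,k}))$, so
$\mathcal R$ is analytic.

In particular, $\mathcal R$ has the Baire property (\cite[Theorem~21.6]{Ke}). By
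Lemma~\ref{countable}, its sections $\Sigma(N_s)$ are meagre. The Kuratowski--Ulam
theorem (\cite[Theorem~8.41]{Ke}) now gives a comeagre set $T_0\subset T$ such that
$$\mathcal R^t=\{s\in T:t\in\Sigma(N_s)\}$$
is meagre for every $t\in T_0$. Choose a countable dense set $D=D^{-1}$ inside
$T_0\cap T_0^{-1}$. Then choose a dense $G_\delta$ set $X$ disjoint from the meagre
set $\bigcup_{t\in D}\mathcal R^t$.
\end{proof}

The next lemma is the usual application of property (T) to the basic
construction; compare Connes and Jones \cite{CJ} and Popa's intertwining technique
\cite{Po}.

\begin{lemma}\label{near}
Let $\mathcal N$ be a von Neumann algebra with a faithful normal tracial state,
and let $Q\subset\mathcal N$ be a unital von Neumann subalgebra. Let $t\in T$, and
let $g\mapsto v_g$ be a homomorphism from $\Gamma$ to the unitary group of
$\mathcal N$ with $v_h=t(h)1$ for $h\in Z$. If each $v_g$, $g\in S$, is within
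$\varepsilon/2$ of $Q$ in $\norm\cdot_2$, then $t\in\Sigma(Q)$.
\end{lemma}

\begin{proof}
Let $\mathbb E_Q$ be the trace preserving conditional expectation onto $Q$. Let
$\mathcal M=\langle\mathcal N,e\rangle$ be the basic construction, with Jones
projection $e$ and canonical faithful normal semifinite trace $\Tr$. Recall that
$\Tr(e)=1$, that $exe=\mathbb E_Q(x)e$ for $x\in\mathcal N$, that
$e\mathcal Me=Qe\cong Q$, and that $e$ has central support $1$. For $g\in S$,
$$\norm{v_gev_g^*-e}_{2,\Tr}^2=2-2\norm{\mathbb E_Q(v_g)}_2^2
=2\norm{v_g-\mathbb E_Q(v_g)}_2^2<\varepsilon^2.$$
Hence the conjugation action of $\Gamma$ on $L^2(\mathcal M,\Tr)$ has a nonzero
invariant vector $\xi$. For small $\delta>0$, the spectral projection
$f=1_{(\delta,\infty)}(|\xi|)$ is nonzero. It has finite trace and commutes with
every $v_g$.

Let $c$ be the central support of $f$. Since $ce\neq0$, we can choose $n$ with
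$n\Tr(ce)>\Tr(f)$. The comparison theorem in $\mathcal M\otimes\Mat_n$ gives a
central projection $d\in\mathcal M$ such that
$$df\otimes e_{11}\precsim de\otimes1,\qquad
(1-d)e\otimes1\precsim(1-d)f\otimes e_{11}.$$
If $df=0$, then $c\leq1-d$, and the second relation gives $n\Tr(ce)\leq\Tr(f)$.
So $df\neq0$. Take a partial isometry $w$ with $w^*w=df\otimes e_{11}$ and
$q=ww^*\leq e\otimes1$. As $df$ commutes with every $v_g$, the formula
$$\pi(g)=w(v_g\otimes e_{11})w^*$$
defines a homomorphism into the unitary group of the corner by $q$ of
$e\mathcal Me\otimes\Mat_n\cong\Mat_n(Q)$. It satisfies $\pi(h)=t(h)q$ for
$h\in Z$.
\end{proof}

\begin{theorem}\label{sep}
There is a separable Banach space $E$ such that $E^{**}$ is isometric to a von
Neumann algebra, but is not isometric to the second dual of any separable
$C^*$-algebra.
\end{theorem}

\begin{proof}
Take $D$ and $X$ from Lemma~\ref{category}, and write
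$T\setminus X=\bigcup_kF_k$ with $(F_k)$ an increasing sequence of closed sets.
Since $C(T)$ is central in $A$, each Borel set $L\subset T$ defines a central
projection $1_L\in A^{**}$. The projections $1_{F_k}$ are closed, and their
supremum is $1-1_X$. Lemma~\ref{enlarge}, with $\kappa=\aleph_0$, gives a
separable Banach space $E$ whose second dual is isometric to
$$M=1_XA^{**}\oplus P,$$
where $P$ has zero finite part. The summand $N_s$ of $A^{**}$ lies under $1_X$
exactly when $s\in X$. So the summands of $M$ that are finite factors are
precisely the $N_s$ with $s\in X$.

Suppose that $M$ is isometric to the second dual of a separable $C^*$-algebra.
Adjoining a unit to that algebra, we get a separable unital $C^*$-algebra $B$
such that $B^{**}$ is isometric to $M\oplus\C$. We prove two incompatible claims.

\underline{Claim 1}. For every tracial state $\tau$ of $B$, the set
$\Sigma(\pi_\tau(B)'')$ is disjoint from $D$.

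First let $\tau$ be extreme. By \eqref{kad}, the factor $\pi_\tau(B)''$ is
isomorphic to $\C$, or to $N_s$ or $N_s^{\op}$ for some $s\in X$. The claim then
follows from Lemma~\ref{category}, because $D=D^{-1}$ and
$\Sigma(\C)\subset\Sigma(N_s)$.

In general, write $Q=\pi_\tau(B)''$ as a direct integral of factors
$Q_y=\pi_{\tau_y}(B)''$ with $\tau_y$ extreme. Let $(q,\pi)$ witness that
$t\in\Sigma(Q)$, and decompose $q$ and the $\pi(g)$ into fields $q_y$ and
$\pi_y(g)$ in $\Mat_n(Q_y)$. Since $\Gamma$ is countable, for almost every $y$ the
map $\pi_y$ is a homomorphism into the unitary group of $q_y\Mat_n(Q_y)q_y$, and
$\pi_y(h)=t(h)q_y$ for $h\in Z$. Moreover, $q_y\neq0$ on a set of positive
measure. Thus $t\in\Sigma(Q_y)$ for some $y$, and so $t\notin D$.

\underline{Claim 2}. There is a tracial state $\tau$ of $B$ such that
$\Sigma(\pi_\tau(B)'')$ meets $D$.

Let $Y$ be the set of all $s\in T$ for which there is a unital $*$-homomorphism
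$\phi_s:B\to N_s$ with weakly dense range. For $s\in X$, it follows from
\eqref{kad} that $B^{**}$ has a summand isomorphic to $N_s$ or to
$N_s^{\op}\cong N_{s^{-1}}$. Hence $X\subset Y\cup Y^{-1}$, and $Y$ is not meagre.

Fix a countable norm dense set $B_0\subset B$. For each $s\in Y$ there is a tuple
$(b_g)_{g\in S}$ in $B_0$ such that
\begin{equation}\label{approx}
\norm{\phi_s(b_g)-u_g^s}_2\leq\varepsilon/2\qquad(g\in S).
\end{equation}
There are only countably many such tuples. So one of them satisfies
\eqref{approx} for all $s$ in a set $Y_0\subset Y$ whose closure has nonempty
interior. As $D$ is dense, there are $t\in D$ and a sequence $(s_j)$ in $Y_0$
converging to $t$.

Let $\mathcal N$ be the tracial ultraproduct of the factors $N_{s_j}$ along a free
ultrafilter on $\N$. Put
$$v_g=(u_g^{s_j})_j,\qquad \phi(b)=(\phi_{s_j}(b))_j,\qquad Q=\phi(B)''.$$
Then $g\mapsto v_g$ is a homomorphism, and $v_h=t(h)1$ for $h\in Z$ because
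$s_j\to t$. By \eqref{approx}, $\norm{\phi(b_g)-v_g}_2\leq\varepsilon/2$ for
$g\in S$. Lemma~\ref{near} gives $t\in\Sigma(Q)$. Finally,
$Q\cong\pi_\tau(B)''$, where $\tau$ is the composition of $\phi$ with the trace of
$\mathcal N$. This proves Claim 2, and the theorem follows.
\end{proof}

\begin{remark}
The space in Theorem~\ref{sep} can be taken to be an operator system. In the proof
of Lemma~\ref{enlarge}, replace $B$ with its unitization $\widetilde B$, and $p$
with $\tilde p=p\oplus1\in B^{**}\oplus\C$. Compression by $\tilde p$ identifies
the new space $E$ with the unital self-adjoint subspace
$\tilde p\widetilde B\tilde p$ of its second dual $M\oplus\C$. The additional
summand $\C$ has no effect on the proof of Theorem~\ref{sep}.
\end{remark}

For the algebra $M$ constructed above, the restriction to separable
$C^*$-algebras cannot be removed in ZFC.

\begin{example}
Assume the continuum hypothesis. Then the algebra $M$ in the proof of
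Theorem~\ref{sep} is the second dual of a nonseparable $C^*$-algebra.

To see this, list the Borel probability measures on $X$ as
$(\mu_\alpha)_{\alpha<\omega_1}$. At stage $\alpha$, consider the part of $X$ not
yet covered, which is a Borel set. Choose countably many disjoint compact subsets
of it that exhaust its $\mu_\alpha$-measure. This produces a partition $(K_i)$ of
$X$ into compact sets such that every finite Borel measure on $X$ is carried by
countably many $K_i$. Restricting states of $A$ to $C(T)$, we see that
$\sum_i1_{K_i}=1_X$ in $A^{**}$.

For a locally closed set $L\subset T$, let $A_L$ be the corresponding subquotient
of $A$, so that $A_L^{**}=1_LA^{**}$. Put $L_k=F_k\setminus F_{k-1}$, where
$F_0=\emptyset$. The formula for $p$ in Lemma~\ref{enlarge} shows that
$P\cong\bigoplus_k1_{L_k}A^{**}\vt B(\ell^2)$. Therefore $M$ is the second dual of
the $c_0$-sum of the algebras $A_{K_i}$ and $A_{L_k}\otimes\mathcal K(\ell^2)$.
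\end{example}

\end{document}
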